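# On the Optimality of Treating Interference as Noise in the Gaussian Many-to-One X Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sum-rate capacity of the Gaussian many-to-one X channel with cross gains $|h_i|\le 1$ is studied. Using Gaussian codebooks and treating interference as noise (strategy $\mathcal M1$) is known to be optimal if $\sum h_i^2\le1$, and within $K/2-1$ bits of optimal otherwise. For the $3\times3$ channel and the symmetric $K\times K$ channel, a necessary and sufficient condition for its optimality is obtained. When this condition fails, power control achieves the sum-rate capacity, provided that transmitter 1 has enough power. For the general $K\times K$ channel, $\mathcal M1$ is shown to be optimal if $\sum h_i^4(1+P_i)\le1+\sum h_i^2P_i$, and optimal at all powers if and only if $\sum h_i^4\le1$. Its gap from the sum-rate capacity is at most $\frac14\log_2(K-1)$ bits, and the worst-case gap equals $\frac14\log_2(K/\log K)+O(1)$ bits. These results also hold for the many-to-one interference channel.

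***Keywords:*** *many-to-one channel, X channel, noisy interference, sum capacity, Fisher information.*

## I. Introduction

In the many-to-one X channel (XC), receiver 1 hears all $K$ transmitters, every other receiver hears only its own transmitter, and every link carries a message. Removing the cross messages gives the many-to-one interference channel (IC), whose capacity region was approximated in [2].

For the IC, Annapureddy and Veeravalli [3] proved that treating interference as noise is sum-rate optimal if $\sum h_i^2\le1$. Prasad, Bhashyam and Chockalingam [1] introduced the XC and proved the same result for it. They also obtained a gap of $K/2-1$ bits for $|h_i|\le1$, and a condition for the optimality of strategy $\mathcal M2$, in which one interferer transmits to receiver 1 instead. Later work [4] found further regions where *decoding* interference is optimal in the IC. To our knowledge, the condition $\sum h_i^2\le1$ and the gap $K/2-1$ have not been improved.

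The closest recent work is that of Tan and Jafar [5], who enlarge the noisy-interference regime of the two-user IC by comparing entropies along a path of normalized observations. Our converse also follows paths, but has to handle a sum of several interferers. Gaussian optimality cannot be presumed in such problems: on the two-user IC, non-Gaussian inputs can beat Gaussian Han–Kobayashi coding with power control [6].

The condition $\sum h_i^2\le1$ arises from dividing the noise at receiver 1 into independent parts, one per interferer. We let these parts overlap, and control the overlap using the fact that codebooks can be centered. Table I lists the main consequences.

**Table I. Results for strategy $\mathcal M1$ when $|h_i|\le1$**

| Question | Known [1], [3] | This paper |
|---|---|---|
| Optimality, $3\times3$ or symmetric | if $\sum h_i^2\le1$ | exact condition (Theorems 1, 4) |
| Optimality, $K\times K$ | if $\sum h_i^2\le1$ | if $\sum h_i^4(1+P_i)\le1+\sum h_i^2P_i$ |
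| Optimality at all powers | if $\sum h_i^2\le1$ | if and only if $\sum h_i^4\le1$ |
| Worst-case gap in bits | at most $K/2-1$ | $\frac14\log_2(K/\log K)+O(1)$ |

Section II gives the system model. Section III treats the $3\times3$ XC, Section IV the $K\times K$ XC, and Section V the IC. Sections VI and VII contain numerical results and conclusions.

## II. System Model

### A. The channel in standard form

The channel is
$$y_1=x_1+\sum_i h_ix_i+n_1,\qquad y_i=x_i+n_i,$$
with independent $\mathcal N(0,1)$ noises and positive power constraints $P_1,\dots,P_K$. The index $i$ runs over $2,\dots,K$, and $m=K-1$. Transmitter 1 sends $W_{11}$ to receiver 1. Transmitter $i$ sends $W_{1i}$ to receiver 1 and $W_{ii}$ to receiver $i$. Codes and the sum-rate capacity $S$ are defined as in [1]. Logarithms are natural unless marked otherwise.

Put $c_i=h_i^2$, $P=(P_2,\dots,P_K)$ and $Q=\sum c_iP_i$. We assume $c_i>0$, since a user with $c_i=0$ is isolated. Strategy $\mathcal M1$ uses full-power Gaussian codebooks and no cross messages. It achieves
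$$S_1=\tfrac12\log(1+P_1+Q)+g(P),\qquad g(p)=\tfrac12\sum_i\log(1+p_i)-\tfrac12\log\Big(1+\sum_i c_ip_i\Big).$$

Suppose that all $c_i\le1$. Then $g$ is nondecreasing. Given the other inputs, $y_1$ is a degraded version of $y_i$, so $H(W_{1i},W_{ii}\mid\mathbf y_i)=o(n)$ for reliable codes of length $n$ [1, Lemma 1]. With $\mathbf x=\sum h_i\mathbf x_i$, every achievable sum-rate $R$ therefore satisfies
$$nR\le I(\mathbf x_1;\mathbf y_1)+\sum_i I(\mathbf x_i;\mathbf y_i)+o(n)\le\tfrac n2\log(1+P_1+Q)+\Gamma+o(n),\tag{1}$$
where
$$\Gamma=\sum_i I(\mathbf x_i;\mathbf y_i)-I(\mathbf x;\mathbf x+\mathbf n_1).$$
Subtracting means preserves $\Gamma$ and does not increase the powers. Hence all inputs below are **independent, zero-mean, finitely supported** vectors in $\mathbb R^n$.

### B. Normalized parameters

Define
$$\alpha_i=\frac{P_i}{1+P_i},\qquad \beta_i=\frac{c_iP_i}{1+Q},\qquad\beta=\sum_i\beta_i,\qquad\lambda_i=\frac{\beta_i}{\alpha_i}.$$
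We regard $(\alpha_i,\beta_i)_i$ as the free parameters. They determine the gains through
$$c_i=\frac{\beta_i(1-\alpha_i)}{\alpha_i(1-\beta)},\qquad\lambda_i=(1-\beta)c_i+\beta_i.\tag{2}$$
In particular, $c_i\le1$ implies $\lambda_i\le1$.

Let $D(\cdot)$ denote relative entropy with respect to $\mathcal N(0,I_n)$. For inputs $\mathbf u_i$ and standard Gaussian vectors $\mathbf z,\mathbf z_i$ independent of them, set
$$\mathbf w=\sum_i\sqrt{\beta_i}\,\mathbf u_i+\sqrt{1-\beta}\,\mathbf z,\qquad \mathbf w_i=\sqrt{\alpha_i}\,\mathbf u_i+\sqrt{1-\alpha_i}\,\mathbf z_i,\qquad\Phi=D(\mathbf w)-\sum_i D(\mathbf w_i).$$

**Definition 1.** The parameters are *admissible* if $\Phi\le0$ for every $n$ and all inputs $\mathbf u_i$.

**Lemma 1.** *Let all $c_i\le1$, and let $P^*$ be a positive power vector whose parameters are admissible. If $\mathbb E|\mathbf x_i|^2\le nP_i$, then*
$$\Gamma\le n\big[g(P^*)+\nabla g(P^*)\cdot(P-P^*)\big].$$
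*In particular, $S=S_1$ if the parameters of $P$ are admissible.*

*Proof.* For any $V>0$,
$$h(\mathbf v)=\tfrac n2\log(2\pi V)+\frac{\mathbb E|\mathbf v|^2}{2V}-D(\mathbf v/\sqrt V).$$
Apply this to $\mathbf y_i$ with $V=1+P_i^*$, and to $\mathbf x+\mathbf n_1$ with $V=1+\sum c_iP_i^*$. With $p_i=\mathbb E|\mathbf x_i|^2/n$ and $\mathbf u_i=\operatorname{sgn}(h_i)\mathbf x_i/\sqrt{P_i^*}$, we obtain
$$\Gamma=n[g(P^*)+\nabla g(P^*)\cdot(p-P^*)]+\Phi.$$
Now use $\Phi\le0$, $\nabla g\ge0$ and (1). ∎

The Gaussian counterpart of $\Phi$ is explicit. Let $\varphi(x)=-x-\log(1-x)$, so that $\varphi'(x)=x/(1-x)$. For $t\in[0,1]^m$, write
$$d=\sum_i\beta_it_i,\qquad d_i=\alpha_it_i,\qquad H(t)=\varphi(d)-\sum_i\varphi(d_i).$$
If $p_i=(1-t_i)P_i$, then
$$\tfrac12H(t)=g(p)-g(P)-\nabla g(P)\cdot(p-P).\tag{3}$$

**Lemma 2.** *For arbitrary gains, if $H(t)>0$ for some $t\in[0,1]^m$, then $S>S_1$.*

*Proof.* Let the interferers use powers $p$ for a fraction $\epsilon$ of the time, and $P+\frac\epsilon{1-\epsilon}(P-p)$ otherwise. Let transmitter 1 keep the total power at receiver 1 constant, which is feasible for small $\epsilon$. By (3), treating interference as noise achieves $S_1+\epsilon H(t)/2+o(\epsilon)$. ∎

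## III. Analysis of the $3\times3$ Many-to-One XC

We first prove four lemmas that hold for every $K$. Throughout this section, $c_i\le1$. Write $\langle\mathbf f,\mathbf g\rangle=\mathbb E[\mathbf f^T\mathbf g]$ and $\|\mathbf f\|^2=\langle \mathbf f,\mathbf f\rangle$.

Since $\Phi$ depends only on marginal laws, we may couple the noises by
$$\mathbf z_i=\sqrt{c_i}\,\mathbf z+\sqrt{1-c_i}\,\mathbf z_i',$$
with fresh independent standard Gaussian vectors $\mathbf z_i'$. By (2), $\mathbf w-\sqrt{\lambda_i}\,\mathbf w_i$ is then independent of $\mathbf w_i$.

The first lemma is a shared-noise version of the variance-drop inequalities of [7], [8].

**Lemma 3.** *Let $\theta_i\in(0,1]$ and $\sum\theta_ic_i\le1$. Every zero-mean, square-integrable function $\mathbf f$ of $(\mathbf u_2,\dots,\mathbf u_K,\mathbf z)$ satisfies*
$$\sum_i\theta_i\big\|\mathbb E[\mathbf f\mid\mathbf u_i,\mathbf z_i]\big\|^2\le\|\mathbf f\|^2.$$

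*Proof.* Let $\mathbf f_0=\mathbb E[\mathbf f\mid\mathbf z]$ and $\mathbf f_i=\mathbb E[\mathbf f\mid\mathbf u_i,\mathbf z]-\mathbf f_0$. These are projections of $\mathbf f$ onto mutually orthogonal subspaces, so $\|\mathbf f_0\|^2+\sum\|\mathbf f_i\|^2\le\|\mathbf f\|^2$. Moreover,
$$\mathbb E[\mathbf f\mid\mathbf u_i,\mathbf z_i]=\mathbb E[\mathbf f_0\mid\mathbf z_i]+\mathbb E[\mathbf f_i\mid\mathbf u_i,\mathbf z_i].$$
The two terms are orthogonal because $\mathbb E[\mathbf f_i\mid\mathbf z_i]=0$. Conditioning on $\mathbf z_i$ multiplies the degree-$k$ Hermite coefficients of $\mathbf f_0$ by $c_i^{k/2}$, and $\mathbf f_0$ has no constant term. The squared norm of the left side is thus at most $c_i\|\mathbf f_0\|^2+\|\mathbf f_i\|^2$. Multiply by $\theta_i$ and sum. ∎

**Lemma 4.** *Let $\theta_i$ be as in Lemma 3, and let $k_i$ be real. For fixed inputs, $\dot\Phi\ge0$ in the direction*
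$$\dot\beta_i=(1-2k_i)\beta_i,\qquad\dot\alpha_i=-k_i^2\beta_i/\theta_i.\tag{4}$$

*Proof.* Let $\boldsymbol\rho=\nabla\log p_{\mathbf w}(\mathbf w)$ and $\mathbf r=\boldsymbol\rho+\mathbf w$. Define $\boldsymbol\rho_i$ and $\mathbf r_i$ from $\mathbf w_i$ in the same way. The score of an independent sum is the conditional expectation of the score of either summand [9]. Therefore
$$\mathbb E[\boldsymbol\rho_i\mid\mathbf w]=\sqrt{\lambda_i}\,\boldsymbol\rho,\qquad \mathbb E[\mathbf z\mid\mathbf w]=-\sqrt{1-\beta}\,\boldsymbol\rho.$$
Using $\mathbb E[\mathbf z_i\mid\mathbf w]=\sqrt{c_i}\,\mathbb E[\mathbf z\mid\mathbf w]$ and (2), we get
$$\sqrt{\lambda_i}\,\mathbb E[\mathbf r_i\mid\mathbf w]=\sqrt{\beta_i}\,\mathbb E[\mathbf u_i\mid\mathbf w]+\beta_i\boldsymbol\rho=2\beta_i\,\mathbb E\Big[\frac{\partial\mathbf w}{\partial\beta_i}\,\Big|\,\mathbf w\Big].$$
The middle expressions sum to $\mathbf r$, so $\sum\sqrt{\lambda_i}\langle\mathbf r_i,\mathbf r\rangle=\|\mathbf r\|^2$.

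All densities are finite Gaussian mixtures, and differentiation under the integral gives $\dot D(\mathbf w)=\langle\mathbf r,\dot{\mathbf w}\rangle$. Hence
$$2\beta_i\frac{\partial D(\mathbf w)}{\partial\beta_i}=\sqrt{\lambda_i}\langle\mathbf r_i,\mathbf r\rangle,\qquad2\alpha_i\frac{\partial D(\mathbf w_i)}{\partial\alpha_i}=\|\mathbf r_i\|^2,$$
the second being de Bruijn's identity. It follows that
$$\begin{aligned}2\dot\Phi&=\|\mathbf r\|^2-2\sum_i k_i\sqrt{\lambda_i}\langle\mathbf r_i,\mathbf r\rangle+\sum_i\frac{k_i^2\lambda_i}{\theta_i}\|\mathbf r_i\|^2\\&\overset{(a)}\ge\sum_i\theta_i\Big\|\mathbb E[\mathbf r\mid\mathbf u_i,\mathbf z_i]-\frac{k_i\sqrt{\lambda_i}}{\theta_i}\mathbf r_i\Big\|^2\ge0,\end{aligned}$$
where (a) is Lemma 3. That lemma applies because the inputs are centered, so that $\mathbb E\mathbf r=0$. ∎

**Lemma 5.** *The parameters are admissible if $\sum\lambda_ic_i\le1$.*

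*Proof.* By (2),
$$\sum\lambda_i^2=(1-\beta)\sum\lambda_ic_i+\sum\lambda_i\beta_i\le1.$$
Scale all $\alpha_i$ and $\beta_i$ by $s\in(0,1]$. The $\lambda_i$ are unchanged, and the squared gains become
$$c_i(s)=\frac{(1-s)\lambda_i+s(1-\beta)c_i}{(1-s)+s(1-\beta)}.$$
Thus $c_i(s)\le1$ and $\sum\lambda_ic_i(s)\le1$. Lemma 4 with $\theta_i=\lambda_i$ and $k_i=1$ shows that $\Phi$ does not decrease as $s$ decreases. Finally, $\Phi\to0$ as $s\to0$. ∎

**Lemma 6.** *The function $H$ has the following properties.*

1. *If $H(t)\le0$, then $H(st)\le0$ for $0\le s\le1$.*
2. *If $H\le0$ on $[0,1]^m$, then $\sum\lambda_i^2\le1$.*
3. *$H$ is concave in each $t_i$, strictly if $c_i<1$. The derivative $\partial_iH(1,\dots,1)$ has the sign of $c_i\beta-\alpha_i$.*
4. *Let $t\in(0,1]^m$ and $\sum\theta_ic_i=1$, with $\theta_i=1$ whenever $t_i<1$. If $k_i=\theta_i\varphi'(d)/\varphi'(d_i)$, then $\dot H(t)=0$ in the direction (4).*

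*Proof.* Part 1 is clear if some $d_i\ge d$. Otherwise,
$$\frac{\partial}{\partial s}H(st)=\frac s{1-sd}\Big[d^2-\sum_i d_i^2\frac{1-sd}{1-sd_i}\Big],$$
and the bracket increases with $s$. So $H(st)\le\max\{H(0),H(t)\}=0$.

For part 2, take $t_i=s\lambda_i/\alpha_i$, let $s\to0$, and use $\varphi(x)\sim x^2/2$.

For parts 3 and 4, note that
$$\lambda_i(1-d_i)=c_i(1-\beta)+\beta_i(1-t_i),\qquad1-d=1-\beta+\sum_i\beta_i(1-t_i).\tag{5}$$
Hence $\partial_i^2H=\beta_i^2/(1-d)^2-\alpha_i^2/(1-d_i)^2\le0$, strictly if $c_i<1$. By (2), $\partial_iH(1,\dots,1)=\varphi'(\alpha_i)(c_i\beta-\alpha_i)$.

In part 4, $\dot H=\varphi'(d)(d-\sum k_i\beta_it_i)$. By (5),
$$\sum k_i\beta_it_i=\varphi'(d)\sum\theta_i\lambda_i(1-d_i)=\varphi'(d)(1-d)=d.\qquad∎$$

We also need the motion of the gains. By (2), in the direction (4),
$$(1-\beta)\frac{\dot c_i}{c_i}=(1-2k_i)(1-\beta)+\sum_{j=2}^K(1-2k_j)\beta_j+\frac{k_i^2\lambda_i^2}{\theta_ic_i}.\tag{6}$$

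### A. Optimality of strategy $\mathcal M1$

**Theorem 1.** *For the $3\times3$ XC with $|h_2|,|h_3|\le1$, strategy $\mathcal M1$ achieves the sum-rate capacity if and only if, for all $t\in[0,1]$,*
$$\varphi(\beta_2t+\beta_3)\le\varphi(\alpha_2t)+\varphi(\alpha_3),\qquad\varphi(\beta_2+\beta_3t)\le\varphi(\alpha_2)+\varphi(\alpha_3t).\tag{7}$$
*Moreover, (7) implies that the parameters are admissible.*

*Proof.* Necessity is Lemma 2. By Lemma 1, it remains to prove admissibility. We choose an extremal counterexample and then improve it using Lemma 4.

*Step 1: An extremal counterexample.* Let $\mathcal E=\{t\in[0,1]^2:\max(t_2,t_3)=1\}$, so that (7) says $H\le0$ on $\mathcal E$. Suppose that some inputs give $\Phi>0$ at parameters $(\alpha_i^0,\beta_i^0)$ satisfying the hypotheses. Fix these inputs. Let $\mathcal K$ be the set of parameters with
$$0\le\alpha_i\le\alpha_i^0,\qquad0\le\beta_i(1-\alpha_i)\le\alpha_i(1-\beta),\qquad H\le0\text{ on }\mathcal E.$$
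The middle constraint is $c_i\le1$, and it keeps $\beta$ bounded away from 1. So $\mathcal K$ is compact, and $\Phi$ is continuous on it.

For small $\epsilon>0$, the function $\Psi=\Phi-\epsilon(\alpha_2+\alpha_3)$ has a positive maximum on $\mathcal K$. We work at a maximizer, where $\Phi>0$. Both $\beta_i$ are positive, since otherwise data processing gives $\Phi\le0$. Lemma 5 then gives
$$\lambda_2c_2+\lambda_3c_3>1.\tag{8}$$
By Lemma 6(1), $H\le0$ on the whole square.

It suffices to find a direction as in Lemma 4, with $k_2,k_3>0$, such that
$$\dot H=0\text{ at every zero of }H\text{ on }\mathcal E,\qquad\dot c_i\le0\text{ whenever }c_i=1.\tag{9}$$
Indeed, such a direction has $\dot\alpha_i<0$ and $\dot\Psi>0$. Add a small positive constant to both $\dot\alpha_i$. These strict inequalities persist, and the derivatives in (9) become strictly negative. Since $\mathcal E$ is compact, a short step in the new direction stays in $\mathcal K$ and increases $\Psi$, a contradiction.

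*Step 2: Choice of direction.* We use Lemma 6(4) at a point $t=(\tau,1)$. Put $\kappa=\lambda_3\varphi'(d)/\varphi'(\alpha_3)$. If $c_3=1$, then $\lambda_3=1-\beta_2$ and $\theta_2c_2+\theta_3=1$, and (6) becomes
$$\Omega:=(1-\beta)\dot c_3=\theta_2c_2-2k_2\beta_2+\theta_3(\kappa-1)^2.\tag{10}$$
If also $\tau=1$, then (2) gives
$$k_2\beta_2=\theta_2c_2\beta,\qquad\kappa=\frac\beta{\alpha_3}=1+\frac{\beta_2(1-\beta)}{\beta_3}.\tag{11}$$
Note that $c_i=1$ implies $\beta>\alpha_i$.

Suppose first that $c_2=c_3=1$. By Lemma 6(3), the only possible zero on $\mathcal E$ is $(1,1)$. Take $\tau=1$ and $\theta_i=\beta_i^2/(\beta_2^2+\beta_3^2)$. Then $\Omega=\theta_2(2-4\beta+\beta^2)$. Lemma 6(2) gives
$$1\ge(1-\beta_2)^2+(1-\beta_3)^2\ge2(1-\beta/2)^2,$$
so $\Omega\le0$. By symmetry $\dot c_2\le0$, and (9) holds.

Suppose now that some $c_i<1$. Then $H$ has a zero on $\mathcal E$, since otherwise a small decrease of that $\alpha_i$ would stay in $\mathcal K$ and increase $\Psi$.

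If $c_i\beta\le\alpha_i$ held for both users, we would have $\sum\lambda_ic_i\le\sum\beta_i/\beta=1$, contrary to (8). We may therefore label the users so that $c_2<1$ and $c_3\beta>\alpha_3$. By Lemma 6(3), $H(1,\cdot)$ is strictly increasing and $H(\cdot,1)$ is strictly concave. So the zero is unique and has the form $(\tau,1)$. Also $\tau>0$, because $\beta_3<\alpha_3$.

Take $\theta_2=1$ and $\theta_3=(1-c_2)/c_3$. By (8), $\theta_3\in(0,1)$. If $c_3<1$, then (9) holds. It remains to prove $\Omega\le0$ when $c_3=1$.

For the rest of the proof, write $c=c_2$ and $\gamma=\alpha_3$. Since $\lambda_3=1-\beta_2$, inequality (8) reads $\alpha_2<c$. There are two possibilities:

- If $c\beta\le\alpha_2$, then $\partial_2H(\tau,1)=0$. This means $\varphi'(d_2)=\lambda_2\varphi'(d)$, and so $k_2\beta_2=\alpha_2$.
- If $c\beta>\alpha_2$, then $\tau=1$ and $k_2\beta_2=c\beta$.

In both cases,
$$\Omega=c-2\max\{\alpha_2,c\beta\}+(1-c)(\kappa-1)^2.\tag{12}$$

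*Step 3: The case $\gamma\ge1/2$.* The point $(\tau,1)$ maximizes $H$ on the square. So $\partial_3H(\tau,1)\ge0$, that is, $\kappa\ge1$. Also $\kappa\le\beta/\gamma$, because $d\le\beta$. Using $\beta-\gamma=\beta_2(1-\gamma)$ and $\beta_2\le\alpha_2<c$, we obtain
$$\Omega\le c(1-2\beta)+\frac{(\beta-\gamma)^2}{\gamma^2}\le2(\beta-\gamma)(\beta_2-c)\le0.$$

*Step 4: The case $\gamma<1/2$ and $c\beta\le\alpha_2$.* Besides stationarity at $\tau$, this step uses only $\alpha_2\le c<1$ and $H(\tau,1)\le0$. Put
$$V=\frac1{1-\beta},\qquad A=\lambda_2V,\qquad B=\alpha_2A,\qquad\xi_*=\kappa\gamma=\frac{\varphi'(d)}V.$$
Then $A=c+B\le V$ and $V=B+1/(1-\gamma)$. We have $1+V\xi_*=1/(1-d)$ and, by stationarity, $1+A\xi_*=1/(1-d_2)$. Hence (5) yields
$$\frac{V-A}{(1+V\xi_*)(1+A\xi_*)}=V(1-d)-A(1-d_2)=1-c.\tag{13}$$
In particular, $d-d_2=(1-c)\xi_*$. Thus $H(\tau,1)=G(\xi_*)$, where
$$G(\xi)=\log\frac{1+V\xi}{1+A\xi}-(1-c)\xi-\varphi(\gamma).$$
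By (13),
$$\begin{aligned}G(\xi_*)-G(\gamma)&=(1-c)\int_\gamma^{\xi_*}\Big[\frac{(1+V\xi_*)(1+A\xi_*)}{(1+V\xi)(1+A\xi)}-1\Big]d\xi\\&\overset{(a)}\ge(1-c)\int_\gamma^{\xi_*}\Big[\frac{(1+A\xi_*)^2}{(1+A\xi)^2}-1\Big]d\xi=\frac{A\gamma^2}{1+A\gamma}(1-c)(\kappa-1)^2,\end{aligned}$$
where (a) follows from $V\ge A$, for either order of $\gamma$ and $\xi_*$.

Next, $G(\gamma)=c\gamma-\omega-\varphi(\omega)$ with $\omega=\gamma(c+B\gamma)/(1+A\gamma)$. Since $\varphi(\omega)\le\omega^2/(2(1-\omega))$,
$$G(\gamma)\ge\frac{\gamma^2}{1+A\gamma}\Big[A(c-\alpha_2)-\frac{(c+B\gamma)^2}{2(1+B\gamma(1-\gamma))}\Big]\overset{(b)}\ge\frac{A\gamma^2}{1+A\gamma}\Big(\frac c2-\alpha_2\Big).$$
Step (b) uses $(c+B\gamma)^2\le cA(1+B\gamma(1-\gamma))$. After expansion, this inequality is
$$2c\gamma+B\gamma^2\le c+cA\gamma(1-\gamma),$$
which holds because $\gamma\le1/2$ and $B\le cA$.

Adding the two bounds and using $G(\xi_*)\le0$ gives $c-2\alpha_2+2(1-c)(\kappa-1)^2\le0$. By (12), $\Omega\le0$.

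*Step 5: The case $\gamma<1/2$ and $c\beta>\alpha_2$.* Here
$$\Omega=c(1-2\beta)+(1-c)(\beta/\gamma-1)^2.$$
Increase $\alpha_2$, keeping $\alpha_3,\beta_2,\beta_3$ fixed, until the new values satisfy $c'\beta=\alpha_2'$. Then $c'<c$, the inequality $H(1,1)\le0$ still holds, and $\tau=1$ is stationary. Step 4 gives
$$c'(1-2\beta)+(1-c')(\beta/\gamma-1)^2\le0.$$
This forces $1-2\beta\le0$, so replacing $c'$ by the larger $c$ preserves the inequality. Hence $\Omega\le0$. ∎

### B. Sum-rate capacity with power control

Let $\hat g(P)$ be the maximum of $\sum_\ell\pi_\ell\,g(p^\ell)$ over finite mixtures of nonnegative power vectors with $\sum_\ell\pi_\ell p^\ell=P$. This is the concave envelope of $g$.

The maximum is attained. Indeed, three states suffice by Carathéodory's theorem. Along a maximizing sequence, states of vanishing weight contribute nothing, because $g$ grows logarithmically. Any unused power can be added back, because $g$ is nondecreasing.

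**Theorem 2.** *For the $3\times3$ XC with $|h_2|,|h_3|\le1$,*
$$S\le\tfrac12\log(1+P_1+Q)+\hat g(P).$$
*Equality holds if $P_1+Q\ge\max_\ell\sum_ic_ip_i^\ell$ for an optimal mixture. In particular, it holds for all sufficiently large $P_1$.*

*Proof.* Let $\nu$ be a supergradient of $\hat g$ at $P$. Each state of an optimal mixture maximizes $g(p)-\nu\cdot p$ over $p\ge0$. Since $\partial_2\partial_3g>0$,
$$g(p\vee p')+g(p\wedge p')\ge g(p)+g(p').$$
So the coordinatewise maximum $P^*$ of the states is also a maximizer. Both its coordinates are positive, and hence $\nu=\nabla g(P^*)$.

By (3), the parameters of $P^*$ satisfy (7), and so they are admissible. Lemma 1 gives
$$\Gamma\le n[g(P^*)+\nu\cdot(P-P^*)]=n\hat g(P),$$
and (1) gives the bound.

For achievability, time-share between the states and treat interference as noise. In state $\ell$, transmitter 1 uses power $P_1+Q-\sum_ic_ip_i^\ell$. ∎

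## IV. Extension to the $K\times K$ Many-to-One XC

### A. Conditions for the optimality of strategies $\mathcal M1$ and $\mathcal M2$

**Theorem 3.** *(i) Strategy $\mathcal M1$ achieves the sum-rate capacity if all $|h_i|\le1$ and*
$$\sum_ih_i^4(1+P_i)\le1+\sum_ih_i^2P_i.\tag{14}$$
*(ii) For arbitrary fixed gains, $\mathcal M1$ achieves the sum-rate capacity at all powers if and only if $\sum_ih_i^4\le1$.*

*Proof.* Condition (14) is $\sum\lambda_ic_i\le1$, so (i) follows from Lemmas 5 and 1.

If $\sum c_i^2\le1$, then $c_i^2\le c_i\le1$, and (14) holds at all powers. If $\sum c_i^2>1$, take $P_i=\epsilon c_i$. Then
$$H(1,\dots,1)=\tfrac{\epsilon^2}2\Big[\big(\textstyle\sum c_i^2\big)^2-\sum c_i^2\Big]+O(\epsilon^3),$$
which is positive for small $\epsilon$. Lemma 2 applies. ∎

*Remark 1.* Condition (14) holds whenever $h_i^2\le P_i/(1+P_i)$ for each $i$, regardless of the number of users. For $K=2$, it recovers the Z-channel condition $h_2^2\le1$.

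**Theorem 4.** *Let $K\ge3$, and let $h_i^2=c\le1$ and $P_i=p$ for all $i\ge2$. Then $\mathcal M1$ achieves the sum-rate capacity if and only if*
$$\varphi\Big(\frac{mcp}{1+mcp}\Big)\le m\,\varphi\Big(\frac p{1+p}\Big).\tag{15}$$
*If (15) fails, there is a power $p^*>p$ at which it is an equality, and for $P_1\ge mc(p^*-p)$,*
$$S=\tfrac12\log(1+P_1+mcp)+\frac p{p^*}\,g(p^*,\dots,p^*).$$

*Proof.* Condition (15) is $H(1,\dots,1)\le0$, and is necessary by Lemma 2.

To prove that it implies admissibility, repeat Step 1 of Theorem 1 over the symmetric parameters $\alpha_i=\alpha$, $\beta_i=\beta/m$, with $\mathcal E=\{(1,\dots,1)\}$. The inputs need not be identically distributed. At the maximizer, $\beta>0$, and Lemma 5 gives $m\lambda c>1$. So we may take $\theta_i=1/(mc)<1$ in Lemma 6(4), which gives $k_i=1$.

If $c=1$, then (6) gives $(1-\beta)\dot c=m\lambda^2-1$. Lemma 6(1) with $s\to0$ gives $\beta^2\le m\alpha^2$, that is, $m\lambda^2\le1$. Thus (9) holds, and we reach the same contradiction.

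For large powers (15) is strict, so $p^*$ exists. By (3), the tangent plane of $g$ at $(p^*,\dots,p^*)$ passes through the origin. Lemma 1 and (1) now give the converse. For achievability, all interferers use power $p^*$ during a common fraction $p/p^*$ of the time, and transmitter 1 keeps the total received power constant. ∎

In strategy $\mathcal M2$, transmitters 1 and $k$ form a multiple access channel to receiver 1, and the other signals are treated as noise. Let $\sum'$ run over $j\notin\{1,k\}$, and put $Q'=\sum'h_j^2P_j$.

**Theorem 5.** *Strategy $\mathcal M2$ achieves the sum-rate capacity if, for some $\sigma^2\in(0,1)$,*
$$\max_{j\ne1,k}h_j^2\le\sigma^2,\qquad{\sum}'h_j^4(1+P_j)\le\sigma^2(\sigma^2+Q'),\qquad h_k^2\ge\frac{(1+Q')^2}{1-\sigma^2}.$$

*Proof.* We use the genie of [1]. Give receiver 1 the signal $s=x_1+h_kx_k+\eta z$. Here $z$ is standard Gaussian, with correlation $\rho=\sqrt{1-\sigma^2}$ with $n_1$, and $\eta=(1+Q')/\rho\le|h_k|$.

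Given $x_1$, the output $y_k$ is a degraded version of $s$, so receiver 1 can also decode $W_{kk}$. Each other receiver $j\ne k$ can decode $W_{1j}$, as before. Hence
$$nR\le h(\mathbf y_1,\mathbf s)-h(\eta\mathbf z)+\Big[{\sum}'I(\mathbf x_j;\mathbf y_j)-h\big({\sum}'h_j\mathbf x_j+\tilde{\mathbf n}\big)\Big]+o(n),$$
where $\tilde{\mathbf n}\sim\mathcal N(0,\sigma^2I_n)$.

Full-power i.i.d. Gaussian inputs maximize the first term. They also maximize the bracket, by Lemmas 1 and 5 applied to the gains $h_j/\sigma$. For these inputs, $s-y_1$ is independent of $(x_1,x_k,y_1)$, because $\eta\rho=1+Q'$. So the genie adds nothing, and the bound equals the sum-rate of $\mathcal M2$. ∎

*Remark 2.* The condition of [1, Theorem 4] is the case $\sigma^2=\sum'h_j^2$. Our first two conditions already hold for $\sigma^2=(\sum'h_j^4)^{1/2}$, which is strictly smaller when $K\ge4$.

### B. Gap of strategy $\mathcal M1$ from the sum-rate capacity

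**Theorem 6.** *(i) If all $|h_i|\le1$, then*
$$S-S_1\le\tfrac14\log\max\Big\{1,\sum_ih_i^4\Big\}\le\tfrac14\log(K-1).$$
*(ii) The supremum of $S-S_1$ over these gains and all powers is $\frac14\log(K/\log K)+O(1)$, with an absolute implied constant.*

*Proof.* Raising the variance of $\mathbf n_1$ to $s\ge1$ can only increase $\Gamma$. It replaces $c_i$ by $c_i/s$, and raises $g(P)$ by at most $\frac12\log s$. Lemmas 1 and 5 therefore give
$$\Gamma\le ng(P)+\tfrac n2\log s\quad\text{whenever}\quad\sum_ic_i^2(1+P_i)\le s(s+Q).\tag{16}$$
Taking $s^2=\max\{1,\sum c_i^2\}$ proves (i). For (ii), we may assume that $m$ is large. Put $L=\log m$.

*Lower bound.* Let $h_i=1$, $p=\sqrt{L/m}$, $P_i=p/L$ and $P_1=mp$. Let all interferers use power $p$ during a common fraction $1/L$ of the time, while transmitter 1 keeps the received power constant. Since $x-x^2/2\le\log(1+x)\le x$, the gain over $S_1$ is at least
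$$\tfrac12\log\Big(1+\frac{mp}L\Big)-\frac{\log(1+mp)}{2L}-\frac{mp^2}{4L}\ge\tfrac14\log\frac mL-\tfrac34.$$

*Upper bound: reductions.* Rename $h_i\mathbf x_i$ as $\mathbf x_i$, and omit inputs that vanish. Set
$$p_i=\frac{\|\mathbf x_i\|^2}n,\qquad q=\sum_ip_i,\qquad\delta=\sum_i\Big[\tfrac12\log(1+p_i)-\tfrac1nI(\mathbf x_i;\mathbf x_i+\mathbf n_i)\Big].$$
Each bracket is a normalized relative entropy to a Gaussian. By data processing, it is no larger than the corresponding quantity at noise variance $c_i$. Since $g$ is nondecreasing,
$$\frac\Gamma n-g(P)\le\Lambda:=\tfrac12\log(1+q)-\tfrac1nI(\mathbf x;\mathbf x+\mathbf n_1)-\delta.$$
Clearly $\Lambda\le\frac12\log(1+q)$. Applying (16) with unit gains and powers $p_i$ also gives $\Lambda\le\frac12\log(1+m/q)$.

Split the users into those with $p_i>1$ and those with $p_i\le1$. Discard the group of smaller total power, and redefine $\mathbf x,q,\delta,\Lambda$ accordingly. This lowers $\Lambda$ by at most $\frac12\log2$.

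If the first group remains, it has at most $q$ members, and the last bound gives $\Lambda\le\frac12\log2$. We may therefore assume
$$p_i\le1,\qquad\sqrt{m/L}\le q\le\sqrt{mL},\qquad\delta\le\tfrac12\log(1+q),$$
since in all other cases the required bound already follows.

*Upper bound: an estimation inequality.* Let $\mathbf v_i=\mathbf x_i+\sqrt\tau\,\mathbf z_i$, and put
$$\mathbf r_i=\nabla\log p_{\mathbf v_i}(\mathbf v_i)+\frac{\mathbf v_i}{p_i+\tau}.$$
De Bruijn's identity gives $n\delta=\frac12\int_1^\infty\sum_i\|\mathbf r_i\|^2\,d\tau$. Fix $\tau\in[1,2]$ with $\sum\|\mathbf r_i\|^2\le2n\delta$.

For $s\in[2,q]$, let $\mathbf v=\mathbf x+\sqrt s\,\mathbf z$. Couple the noises as in Section III, with $c_i=\tau/s$. Let $\mathbf e=\mathbf x-\mathbb E[\mathbf x\mid\mathbf v]$ and $\mu=\|\mathbf e\|^2/(ns)$.

The score of $\mathbf v$ is $\boldsymbol\rho=-(\sqrt s\,\mathbf z+\mathbf e)/s$. It satisfies $\|\boldsymbol\rho\|^2=n(1-\mu)/s$ and $\langle\boldsymbol\rho,\mathbf x\rangle=-n\mu$. The score identity and Gaussian integration by parts give
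$$(p_i+\tau)\langle\boldsymbol\rho,\mathbf r_i\rangle=p_i\|\boldsymbol\rho\|^2+\langle\boldsymbol\rho,\mathbf x_i\rangle,\qquad\langle\sqrt s\,\mathbf z,\mathbf r_i\rangle=-\tau\|\mathbf r_i\|^2.$$
Summing over $i$, we obtain
$$q-(q+s)\mu=\frac1n\sum_i(p_i+\tau)\big(\tau\|\mathbf r_i\|^2-\langle\mathbf e,\mathbf r_i\rangle\big)\overset{(a)}\le12\delta+6\sqrt{m\delta\mu}.$$
Here (a) uses the Cauchy–Schwarz inequality and Lemma 3, with $\mathbf f=\mathbf e$ and $\theta_i=s/(m\tau)$.

For large $m$ we have $12\delta\le q/4$. It follows that, for every $s\in[2,q]$,
$$\mu\ge\mu_0:=\min\Big\{\frac14,\frac{q^2}{576\,m\delta}\Big\}.$$

*Upper bound: conclusion.* The I-MMSE formula [10] states that $I(\mathbf x;\mathbf x+\mathbf n_1)=\frac n2\int_1^\infty\mu\,ds/s$. Therefore
$$\Lambda\le\tfrac12\log(1+q)-\delta-\tfrac{\mu_0}2\log(q/2).$$
If $\mu_0=1/4$, the right side is at most $\frac3{16}\log(mL)+O(1)$, which suffices.

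Otherwise, put $\xi=q\sqrt{L/m}\ge1$. Since $\log(q/2)\ge L/4$, the arithmetic–geometric mean inequality gives
$$\Lambda\le\tfrac14\log(m/L)+\tfrac12\log\xi-C\xi+O(1)$$
for an absolute constant $C>0$. The terms in $\xi$ are bounded above, and (1) completes the proof. ∎

## V. The $K$-User Gaussian Many-to-One Interference Channel

The sum-rate capacity of the IC is at most that of the XC. The schemes used in Lemma 2 and in Theorems 1–4 and 6 have no cross messages. These results therefore hold unchanged for the IC.

The new conditions also extend [1, Theorem 7], in which receiver 1 cancels some of the interferers.

**Theorem 7.** *Suppose that $h_i^2\ge1+P_1+\sum_{j>i}h_j^2P_j$ for $i=2,\dots,k$. Suppose also that the interferers $k+1,\dots,K$, taken by themselves, have $|h_j|\le1$ and satisfy (14). Then the sum-rate capacity of the IC is*
$$\tfrac12\log\Big(1+\frac{P_1}{1+\sum_{j>k}h_j^2P_j}\Big)+\tfrac12\sum_{i=2}^K\log(1+P_i).$$

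*Proof.* For the converse, reveal $\mathbf x_2,\dots,\mathbf x_k$ to receiver 1. Users $2,\dots,k$ become isolated, and Theorem 3(i) applies to the rest. For achievability, the first condition allows receiver 1 to decode and cancel $\mathbf x_2,\dots,\mathbf x_k$, in that order, at their point-to-point rates. ∎

## VI. Numerical Results

Table II compares the conditions on symmetric channels. Each entry is the largest $h^2\le1$ for which the given result establishes the optimality of $\mathcal M1$.

**Table II. Symmetric channels with interferer power $p$**

| $K$ | $p$ | $\sum h_i^2\le1$ | Theorem 3 | Theorem 4 (exact) |
|---|---|---|---|---|
| 3 | 0 dB | 0.5 | 0.809 | 0.899 |
| 3 | 10 dB | 0.5 | 0.957 | 1 |
| 11 | 0 dB | 0.1 | 0.585 | 1 |

For $K=3$ and $h_2=h_3=1$, strategy $\mathcal M1$ is optimal exactly when $p\ge p^*\approx1.535$. On every $3\times3$ channel with $|h_i|\le1$, it loses at most a quarter of a bit.

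## VII. Conclusions

For $3\times3$ and symmetric many-to-one channels with $|h_i|\le1$, treating interference as noise at constant power is optimal unless power control improves on it. For every $K$, we determined the gains for which it is optimal at all powers, and its worst-case loss up to an absolute constant.

Two questions remain open when $|h_i|\le1$. We have not proved that the necessary condition $H\le0$ is sufficient for non-symmetric channels with $K\ge4$. Also, when $\mathcal M1$ is not optimal, Theorems 2 and 4 give the exact sum-rate capacity only above the stated thresholds on $P_1$.
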